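# Stein neighborhoods of embedded weakly pseudoconvex domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Starčič proved that a compact subvariety with Stein interior and strongly pseudoconvex $C^2$ boundary has a basis of Stein neighborhoods, and asked about weakly pseudoconvex boundaries. We extend his theorem to $C^1$-embedded Lipschitz boundaries that have property (P) or come from a uniformly H-convex domain. For smooth domains of Levi corank at most one, in particular in dimension two, we obtain a necessary and sufficient condition. We do so by showing that, for these domains, a Stein neighborhood basis can always be replaced by a strong one.

## 1. Introduction

Complex spaces are reduced and paracompact, "smooth" means $C^\infty$, and "psh" means plurisubharmonic. A *Stein compact* is a compact set with a basis of open Stein neighborhoods.

### Previous results

Siu [Siu] proved that Stein subvarieties have Stein neighborhoods. Drinovec Drnovšek and Forstnerič [DrF] treated compact curves with $C^2$ boundary. Starčič [St, Theorem 1.1] proved that $A\cup K$ is a Stein compact when $A$ has Stein interior and embedded strongly pseudoconvex $C^2$ boundary, and $K$ is a suitably convex compact set missing that boundary. Forstnerič [F3] allowed $K$ to meet the boundary of a curve, and observed that this is impossible in general in higher dimension.

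Graphs are treated in [F2] and [P], using the projection to the base. For general embeddings in dimension at least two, I know of no result beyond Starčič's. The weakly pseudoconvex case is posed as a problem in [St].

More is known in codimension zero. The closure of a smooth pseudoconvex domain $D$ need not be a Stein compact [DF1]. It is one under Catlin's property (P) [Ca]. This is due to Sibony [Si], and to Harrington [H] for $C^1$ boundaries. Bedford and Fornæss [BF] gave criteria for boundaries containing a Riemann surface.

Two stronger properties of a domain $D\Subset S$ in a Stein manifold will be used.

* $\overline D$ is *uniformly H-convex* if there are $c>0$, a sequence $s\to0$, and Stein open sets $\Omega_s$ with
$$\{\operatorname{dist}(\cdot,D)<cs\}\subset\Omega_s\subset\{\operatorname{dist}(\cdot,D)<s\}.$$
* For smooth $D$, the closure has a *strong Stein neighborhood basis* if, for some defining function $\rho$, the sets $\{\rho<t\}$ are pseudoconvex for all small $t\ge0$.

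Şahutoğlu [Sa] and Yum [Y] characterized the second property. Şahutoğlu asked whether it holds whenever $\overline D$ is a Stein compact. Simon and Stensønes [SS] asked whether a $C^2$ or smooth domain in $\mathbb C^2$ can have Stein compact closure without being 1-H-convex, that is, without sets $\Omega_s$ as above for all small $s$. They constructed such a domain with $C^{1,1}$ boundary.

### New results

Let $B\subset A$ be compact sets in a complex space $X$, with $A^\circ=A\setminus B$ a closed subvariety of $X\setminus B$. A *boundary chart* is a holomorphic embedding $Z=(z,w)$ of an open set $U\subset X$ onto a closed subvariety of a product of balls $U'\times U''\subset\mathbb C^n\times\mathbb C^{n'}$, such that $Z(A\cap U)$ and $Z(B\cap U)$ are the graphs of a map $g\in C^1(U',U'')$ over $\{y\le0\}$ and $\{y=0\}$. Here:

* $y:\mathbb C^n\to\mathbb R$ is Lipschitz, and $y(z+t\nu)=y(z)+t$ for some unit vector $\nu$ and all real $t$;
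* $g$ is holomorphic on $G=U'\cap\{y<0\}$.

The chart has *property (P)* if for every $M$ there are a neighborhood $N$ of $U'\cap\{y=0\}$ and a continuous $\lambda:G\cap N\to[0,1]$ with $\lambda-M|z|^2$ psh.

**Theorem 1.** *Suppose that $A^\circ$ is Stein, that $B$ is covered by boundary charts, and that one of the following holds.*

*(a) The charts can be chosen with property (P).*

*(b) There are a Lipschitz domain $D\Subset S$ in a Stein manifold, with $\overline D$ uniformly H-convex, and a $C^1$ diffeomorphism $\pi$ from a neighborhood of $B$ in $A$ onto a neighborhood of $bD$ in $\overline D$, holomorphic off $B$.*

*Let $K\subset X\setminus B$ be compact and holomorphically convex in some Stein open subset of $X$, and let $K\cap A$ be $\mathcal O(A^\circ)$-convex. Then $A\cup K$ is a Stein compact.*

Case (a) contains Starčič's theorem: take $\lambda=1+M'\rho$, with $\rho$ a strictly psh local defining function and $M'$ large. It also covers smooth boundaries of finite type, and extends Harrington's theorem to Lipschitz domains. Case (b) allows analytic discs in the boundary. For example, it covers all $C^1$ embeddings of closed bounded convex domains that are holomorphic in the interior. Injectivity alone would not suffice, even for smooth maps of the ball [F2, Example 5.4].

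**Theorem 2.** *Let $D\Subset S$ be a smoothly bounded pseudoconvex domain in a Stein manifold. Consider the following conditions.*

1. *$\overline D$ is a Stein compact in $S$.*
2. *$f(\overline D)$ is a Stein compact for every $C^1$ embedding $f$ of $\overline D$ into a complex space that is holomorphic in $D$.*
3. *$\overline D$ is uniformly H-convex.*
4. *$\overline D$ has a strong Stein neighborhood basis.*

*Then $(4)\Leftrightarrow(3)\Rightarrow(2)\Rightarrow(1)$. If the null space of the Levi form has dimension at most one at every boundary point, all four conditions are equivalent. In particular, they are equivalent when $\dim S=2$.*

For smooth domains in dimension two, this settles Starčič's problem for all embeddings at once, and answers the questions of Şahutoğlu and of Simon and Stensønes. I do not prove $(1)\Rightarrow(4)$ for larger Levi corank.

The proof of Theorem 1 combines the patching scheme of [De], [DrF], [St] with local translations as in [KR]. For Theorem 2, we show that the thickness of any small Stein neighborhood almost satisfies a linear differential inequality. An infimal convolution along formal complex curves in the boundary then removes the error.

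Throughout, $c$ and $C$ denote positive constants that may change from line to line.

## 2. Proof of Theorem 1

We use two published results.

* If $Y$ is a closed Stein subvariety of a complex space, $K$ is holomorphically convex in a Stein open set, and $K\cap Y$ is $\mathcal O(Y)$-convex, then $K\cup Y$ has a Stein neighborhood $V$ in which $K$ is $\mathcal O(V)$-convex ([F1]; [FW, Theorem 2.1]).
* A complex space with a continuous strictly psh exhaustion is Stein [N].

We may assume $B\neq\emptyset$.

### 2.1. Charts and patching

Choose finitely many boundary charts $U_j$ and open sets $V_j'\Subset V_j\Subset U_j$, with the $V_j'$ covering $B$. We omit the index when only one chart is involved. Each $G_j$ is biholomorphic to $A^\circ\cap U_j$, hence pseudoconvex. For small $t>0$ put
$$g_t(z)=2g(z-t\nu)-g(z-2t\nu).$$
Near $z(\overline V_j)$, this map is holomorphic where $y<t$, has uniformly bounded derivative, and satisfies $g_t-g=o(t)$ uniformly.

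In case (b), embed $S$ in $\mathbb C^N$ and write $\pi=p_j(z_j)$. Taking the charts small, we extend $p_j$ to a $C^1$ diffeomorphism of $U_j'$ onto an open subset of $S$, with
$$\operatorname{dist}(p_j(z),D)\ge c\,y_j(z).\tag{2.1}$$
Define the $\mathbb C^N$-valued map $p_{j,t}$ by the same formula as $g_t$.

Choose smooth $\tau_j:V_j\to[-1,0]$, equal to $0$ on $V_j'$ and to $-1$ off a compact subset of $V_j$. Let $O\subset\bigcup V_j'$ be open, and let $u_j$ be continuous on $O\cap V_j$, with $|u_j-u_k|\le a$ on overlaps. Put
$$[u_j]_a(x)=\max_{j:\,x\in V_j}\big(u_j(x)+2a\tau_j(x)\big).$$
A term with $\tau_j=-1$ is dominated by one with $\tau_k=0$. Hence $[u_j]_a$ is locally the maximum of a fixed subfamily, and it differs from each $u_j$ by at most $a$. If all $u_j$ and all $\phi+2a\tau_j$ are psh, so is $[u_j]_a+\phi$.

As a first application, fix a large $M$ and set
$$\ell_j=\lambda_j(z-t\nu)+M|w-g_t(z)|^2.$$
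Here $\lambda_j$ is given by (P) in case (a), and $\lambda_j=M|p_j|^2$ in case (b). For small $t$, these functions differ by at most $2$ on a small neighborhood of $B$. In case (a) they take values in $[0,2]$ there. Moreover, $\ell_j-cM|Z_j|^2$ is psh, with $c$ independent of $M$ and $t$. Thus $[\ell_j]_2$ has Levi form at least $cM-C$ in each chart. We obtain:

* In both cases there is a bounded continuous strictly psh function $\phi$ near $B$, with all $\phi+\tau_j$ strictly psh.
* In case (a), for every $a>0$ there is a continuous $\lambda$ near $B$ with
$$0\le\lambda\le\tfrac14,\qquad \lambda+2a\tau_j\ \text{psh for all }j.\tag{2.2}$$

### 2.2. Estimates near the boundary

Fix a metric near $A\cup K$ that is locally equivalent to the Euclidean metric in local embeddings. Write
$$d=\operatorname{dist}(\cdot,A),\qquad\delta=\operatorname{dist}(\cdot,B),\qquad e_j=|w_j-g_j(z_j)|.$$
Choose $\delta_0$ small enough that $\{\delta\le2\delta_0\}$ misses $K$ and lies in $\bigcup V_j'$ and in the domain of $\phi$. For small $\delta_0$ we have, on $V_j\cap\{\delta\le\delta_0\}$,
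$$d\asymp y_j^++e_j,\qquad\delta\asymp|y_j|+e_j.\tag{2.3}$$
Let $O_t=\{\delta<\delta_0,\ d<c_0(\delta+t)\}$. For a small fixed $c_0$, (2.3) gives on $O_t\cap V_j$
$$y_j\le t/2,\qquad t-y_j\asymp\delta+t,\qquad y_j\ge0\Rightarrow\delta\le t.\tag{2.4}$$

On $O_t\cap V_j\cap V_k$ we also have
$$e_k\le Ce_j+o(t),\qquad |p_k(z_k)-p_j(z_j)|\le Ce_j+o(t),\tag{2.5}$$
the second estimate in case (b). Away from $A$ these are trivial. Near a point of $A$, each of $w_k-g_k(z_k)$ and $p_k(z_k)-p_j(z_j)$ is the restriction of a $C^1$ map $F(z,w)$ in the $j$-th coordinates, vanishing on $A$. The map $F(z,g(z))$ and its differential vanish on $\{y\le0\}$, so this map is $o(t)$ on $\{y\le t\}$. Compactness gives (2.5).

Choose $\eta=\eta(t)>0$ tending to $0$, such that all the $o(t)$ terms above are at most $\eta t/2$.

By Oka's lemma and (2.4), the functions
$$\theta_j=-\log\operatorname{dist}(z_j-t\nu_j,\mathbb C^n\setminus G_j)=-\log(\delta+t)+O(1)\tag{2.6}$$
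are psh on $O_t\cap V_j$.

### 2.3. A strictly psh function near $A\cup K$

Let $\mathcal U$ be a neighborhood of $A\cup K$. Choose a Stein set $V\subset X\setminus B$ containing $A^\circ\cup K$, in which $K$ is holomorphically convex. Choose an open set $N$ with
$$K\subset N\Subset V\cap\mathcal U\cap\{\delta>2\delta_0\},$$
and a smooth strictly psh $\psi_0$ on $V$ that is negative on $K$ and positive off $N$.

Put $\theta=[\theta_j]_C+2C\phi$ for one sufficiently small value of $t$. By (2.6), after subtracting a constant, $\theta<0$ on $A\cap\{\delta=\delta_0/2\}$ and $\theta>0$ on $A\cap\{\delta\le\delta_1\}$, for some $0<\delta_1<\delta_0/2$. For large $C'$ define
$$\psi=\begin{cases}C'\theta,&\delta\le\delta_1,\\ \max(C'\theta,\psi_0),&\delta_1\le\delta\le\delta_0/2,\\ \psi_0,&\delta\ge\delta_0/2.\end{cases}$$
This is continuous and strictly psh near $A\cup\overline N$.

Fix a neighborhood $W\Subset\mathcal U$ of $A\cup\overline N$ such that $\psi$ is strictly psh near $\overline W$, $\psi>0$ on $\overline W\setminus N$, and $d<c_0\delta$ on $\overline W\cap\{\delta_0/2\le\delta\le\delta_0\}$.

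### 2.4. The normal directions

Now let $t$ vary again, and put
$$W_t=\{x\in W:\ \delta>\delta_0/2\ \text{ or }\ d<c_0(\delta+t)\}.$$
On $W_t\cap V_j\cap\{\delta<\delta_0\}\subset O_t$, consider the psh function
$$v_j=\log\big(|w_j-g_{j,t}(z_j)|+\eta t\big)+\theta_j=\log\frac{e_j+\eta t}{\delta+t}+O(1).$$
Cover $\overline W\cap\{\delta\ge\delta_0/2\}$ by finitely many further sets $V_i\Subset X\setminus B$, with holomorphic maps $F_i$ generating the ideal of $A$ near $\overline V_i$. On these put $v_i=\log(|F_i|+\eta t)$.

All these functions differ by $O(1)$ on overlaps, uniformly in $t$. For two boundary charts this follows from (2.5). On the other overlaps $\delta\ge c$, so $y_j\le-c$ for any boundary chart involved. There $w_j-g_j(z_j)$ also generates the ideal of $A$, and two systems of generators have comparable norms on compact sets.

Patch with cutoffs for this enlarged cover, and add a fixed multiple of $\psi$. This gives a continuous psh function $v$ on $W_t$ that differs from each $v_j$ and $v_i$ by $O(1)$. Put
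$$\omega_1=\{x\in W_t:\psi+\varepsilon v<0\}.$$
For small $\varepsilon$, and then for all sufficiently small $t$, the following hold.

* $A\cup K\subset\omega_1$. Indeed, $v\le C$ and $\psi<0$ on $K$, while $v\le\log\eta+C$ on $A$.
* $\overline{\omega_1}\subset W$. Indeed, $\psi\ge c$ and $v\ge-C$ near $bW$.
* On $\omega_1\cap V_j\cap\{\delta<\delta_0\}$, where $\psi\ge c$, we have
$$e_j\le\kappa(\delta+t),\qquad\kappa=Ce^{-c/\varepsilon}.\tag{2.7}$$

Call a point of $\omega_1\cap\{\delta<\delta_0\}$ *outer* if $d\ge c_0(\delta+t)/2$. For small $\kappa$, (2.3) and (2.7) show that $y_j\ge c_1t$ at outer points, with $c_1\in(0,1)$ independent of $\varepsilon$ and $t$. By (2.4), outer points satisfy $\delta\le t$.

### 2.5. Closing the neighborhood

We construct a continuous function $u$ on $\omega_2=\omega_1\cap\{\delta<2t\}$ such that
$$\begin{gathered}u\text{ is psh where }u<\tfrac12,\qquad u\ge\tfrac34\text{ at outer points},\\ u(x)\le\tfrac14\ \text{ if }y_j(x)\le0\text{ for all }j\text{ with }x\in V_j.\end{gathered}\tag{2.8}$$

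**Case (a).** Work in one chart. For $0\le r\le3t$ and $y<r$, the function $\sigma_r=\operatorname{dist}(z-r\nu,\mathbb C^n\setminus G)$ satisfies
$$c(r-y)\le\sigma_r\le r-y$$
with a fixed $c\le1$, and $1/\sigma_r$ is psh. Put
$$s=c_1t,\qquad r_i=s+ics/4,\qquad f_i=(s/\sigma_{r_i}-1/c)^+.$$
For $i\ge1$ we have $f_i=0$ where $y\le0$, $f_i\le4/c^2$ where $y\le r_{i-1}$, and $f_i\ge1$ where $r_{i-2}\le y<r_i$. Let $I$ be the least integer with $r_{I-1}\ge t$. It does not depend on $t$. Define
$$u_j=\max\{(5/c^2)^if_i:\ 1\le i\le I,\ y\le r_{i-1}\}.$$
At $y=r_{i-1}$, with $i<I$, the term with index $i+1$ strictly dominates the term with index $i$. So $u_j$ is continuous and psh where $y<t$. It vanishes where $y\le0$, is at least $1$ where $y\ge c_1t$, and is bounded by a constant $a$ independent of $t$.

Take $\lambda$ from (2.2) for this $a$. It is defined on $\omega_2$ for small $t$, and $u=[u_j]_a+\lambda$ satisfies (2.8).

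**Case (b).** Let $r:T\to S$ be a holomorphic retraction of a Stein neighborhood $T\subset\mathbb C^N$ of $S$. The set $r^{-1}(\Omega_s)$ is Stein. The distance $\sigma$ to its complement is at least $c_2s$ on $\overline D$, with $c_2$ fixed. The function
$$\Theta_s=\min\{1,(c_2s/\sigma-1)^+\}$$
is $C/s$-Lipschitz on $\mathbb C^N$ and psh where it is less than $1$. It equals $0$ on $\overline D$ and $1$ on $S\setminus\Omega_s$.

Take $t=C_2s$, with $C_2$ so large that $y_j\ge c_1t$ implies $p_j(z_j)\notin\Omega_s$. This is possible by (2.1). Put
$$u_j=\Theta_s(p_{j,t}(z_j))=\Theta_s(p_j(z_j))+o(1).$$
By (2.5) and (2.7), $|u_j-u_k|\le C\kappa+o(1)$ on $\omega_2$. Fix $a>0$ with $a(1+2\sup|\phi|)\le1/8$. Choose $\varepsilon$, and then $s$, so small that $|u_j-u_k|\le a$. Then $u=[u_j]_a+2a\phi$ is within $1/8$ of each $u_j$, and satisfies (2.8) for small $s$.

**Conclusion.** By (2.4) and (2.8), $\max(u,\frac14)$ equals $\frac14$ where $\delta>t$. Extend it by $\frac14$ to $\omega_1$, and set
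$$\Psi=\max\{\psi+\varepsilon v,\ \max(u,\tfrac14)-\tfrac12\},\qquad\omega=\{x\in\omega_1:\Psi<0\}.$$
Then $A\cup K\subset\omega\subset\mathcal U$, and $\Psi$ is psh on $\omega$. Since $\omega$ has no outer points, its closure is a compact subset of $W_t$. Hence $\Psi\to0$ at $b\omega$. Thus $\psi-1/\Psi$ is a continuous strictly psh exhaustion, and $\omega$ is Stein. ∎

## 3. A linear criterion

We turn to Theorem 2, with new notation. Theorem 1(b) gives $(3)\Rightarrow(2)$. The implication $(2)\Rightarrow(1)$ is trivial, and $(4)\Rightarrow(3)$ follows from the solution of the Levi problem.

Embed $S\subset\mathbb C^N$ and let $r:T\to S$ be a holomorphic retraction. For $p\in bD$, let $H_p\subset\mathbb C^N$ be the complex tangent space of $bD$, and $\mathcal N_p\subset H_p$ the Levi null space. Write $f_{X\bar Y}=\sum f_{z_j\bar z_k}X_j\bar Y_k$ and $f_{XY}=\sum f_{z_jz_k}X_jY_k$.

Let $\rho$ be a defining function of $D$. Near $bD$ there are a smooth $(1,0)$-form $\alpha$ and smooth Hermitian forms $\beta$ and $\Lambda\ge0$ such that
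$$\rho_{X\bar Y}=\Lambda(X,Y)+\partial\rho(X)\overline{\alpha(Y)}+\alpha(X)\overline{\partial\rho(Y)}+\rho\,\beta(X,Y).\tag{3.1}$$
To see this on $S$, compose the complex Hessian of $\rho$ with a smooth projection onto $\ker\partial\rho$. This changes it by terms of the displayed form involving $\alpha$. The result is semipositive on $bD$. Extend its boundary values to a smooth semipositive form $\Lambda$; the difference is divisible by $\rho$. Pulling back by $r$, we have (3.1) on a neighborhood of $bD$ in $\mathbb C^N$.

Write $\Lambda(X)=\Lambda(X,X)$, and likewise for $\beta$. For real $f$ define
$$\mathcal Tf(X)=f_{X\bar X}-2\operatorname{Re}\big(\partial f(X)\overline{\alpha(X)}\big)-f\beta(X).$$
Thus $\mathcal T\rho=\Lambda$.

Call a compact set $E\subset bD$ *good* if there is a smooth $h>0$ near $E$ with $\mathcal Th(W)<0$ for all $p\in E$ and $0\ne W\in\mathcal N_p$. This is a linear form of the condition in [Sa].

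**Lemma 3.** *If $bD$ is good, then (4) holds.*

*Proof.* Extend $h$ to a positive function near $\overline D$. The Levi form of $\{\rho-th=0\}\subset S$ on a unit complex tangent vector $X$ is $\Lambda(X)-t\,\mathcal Th(X)$. Near the compact set of unit null vectors, $\Lambda\ge0$ and $\mathcal Th<0$. On the remaining tangent vectors, $\Lambda\ge c$ for small $t$. So this Levi form is positive for small $t>0$, and $\rho/h$ is the required defining function. ∎

An *upper support* of a function $k$ on $E$ at $p$ is a smooth function $F$ near $p$, with $F(p)=k(p)$ and $F\ge k$ on $E$ near $p$.

**Lemma 4.** *Let $k>0$ be continuous on a compact set $E\subset bD$. Suppose that at each $p\in E$ it has an upper support $F_p$ with $\mathcal TF_p<0$ on $\mathcal N_p\setminus\{0\}$. Then $E$ is good.*

*Proof.* We use Richberg's patching argument. For small $a_p,r_p>0$, the function
$$G_p=F_p+a_p(|z-p|^2-r_p^2/2)$$
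is positive on the closed ball $B_p$ of radius $r_p$ about $p$, and $\mathcal TG_p<0$ on unit null vectors over $E\cap B_p$. Moreover, $G_p>k$ on $E\cap bB_p$, and $G_p<k$ near $p$ in $E$. Choose finitely many points so that the latter neighborhoods cover $E$.

Let $h$ be the regularized minimum, with small parameter $\eta$, of those $G_{p_i}$ defined at the given point. It is smooth and positive near $E$. The regularized minimum is concave and nondecreasing. Its partial derivatives $\theta_i$ sum to $1$ and vanish on arguments more than $2\eta$ above the minimum. Hence, on unit null vectors,
$$\mathcal Th\le\sum\theta_i\,\mathcal TG_{p_i}+C\eta<0.\qquad∎$$

We shall also use $\phi=e^{K|z|^2}$, where $K$ is a large constant. For unit vectors $W$,
$$\phi_{W\bar W}\ge K\phi,\qquad\phi_{W\bar W}\ge2\sqrt K\,|\partial\phi(W)|.\tag{3.2}$$
In particular, $\mathcal T\phi(W)\ge1$ on $bD$ for large $K$.

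Given $p\in bD$ and a unit vector $W\in H_p$, put $a=\alpha_p(W)$ and $b=\beta_p(W)$. For a function $f(\zeta)$ of one complex variable, write
$$\mathsf Tf=(f_{\zeta\bar\zeta}-\bar af_\zeta-af_{\bar\zeta}-bf)(0).$$
If a curve $\gamma$ satisfies $\gamma=p$, $\gamma_\zeta=W$ and $\gamma_{\bar\zeta}=\gamma_{\zeta\bar\zeta}=0$ at $0$, then $\mathsf T(F\circ\gamma)=\mathcal TF(W)$. Also,
$$\mathsf Tf=(f/\chi)_{\zeta\bar\zeta}(0),\qquad\chi=1+a\zeta+\bar a\bar\zeta+(2|a|^2+b)|\zeta|^2.\tag{3.3}$$

## 4. The thickness of a Stein neighborhood

This section makes no assumption on the Levi corank.

**Proposition 5.** *There are $\varepsilon\in(0,\frac13]$ and $C$ with the following property. Let $\Omega\Subset S$ be a smooth strongly pseudoconvex neighborhood of $\overline D$. Let $t_-$ and $t_+$ be the minimum and maximum of $\operatorname{dist}(\cdot,S\setminus\Omega)$ on $bD$. If $t_+$ is small enough, there is a continuous function $h$ on $bD$, with $t_-/C\le h\le Ct_+$, which has at every $p$ an upper support $F$ satisfying, at $p$,*
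$$|dF|\le Ch^{\varepsilon/2},\qquad|d^2F|\le C/h,\tag{4.1}$$
$$\mathcal TF(W)\le C\big(\Lambda(W)+h^{1+\varepsilon}\big)\qquad(W\in H_p,\ |W|=1).\tag{4.2}$$

*Proof.* **Definition of the thickness.** Let $s=1+\varepsilon$. Put $g(p)=C_0-|p|^2$, with $C_0$ so large that $g\ge1$ near $bD$, and put $G(p)=e^{-K|p|^2}$. Define
$$Q_p(v)=g(p)|\partial\rho_p(v)|^2+\tau G(p)|v|^2,\qquad\Sigma(p,x)=\rho(x)+Q_p(x-p)^{s/2}.$$
The constants $\varepsilon$, $K\ge1$ and $\tau>0$ are chosen below, in this order and independently of $\Omega$. The use of a weight together with a small exponent follows an idea of [DF2].

Let $\widetilde\Omega=r^{-1}(\Omega)$. For a small fixed $r_0$, put
$$h_0(p)=\min\{\Sigma(p,x):x\notin\widetilde\Omega,\ |x-p|\le r_0\}.$$
Then $t_-/C\le h_0\le Ct_+$. For small $t_+$, minimizers are close to $p$, and $h_0$ is continuous. Fix $p$ and a minimizer $x=p+v$. We have
$$0<\rho(x)\le h_0,\qquad |v|^s\le Ch_0,\qquad h_0\le C|v|.\tag{4.3}$$

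**An upper support.** Since $d_x\Sigma=d\rho+O(|v|^\varepsilon)\ne0$, the point $x$ lies on $b\widetilde\Omega$. There is a germ $\mathcal H$ of smooth complex hypersurface through $x$ that misses $\widetilde\Omega$: pull back the zero set of a Levi polynomial of $\Omega$. By minimality, $T_x\mathcal H=\ker\partial_x\Sigma$.

Choose a vector $\nu$ of bounded length with $\partial\rho_p(\nu)=1$. Put $\lambda(W)=K\langle W,p\rangle+\frac2s\alpha_p(W)$. There is a unique linear form $\mu$ such that
$$X(W)=W+\lambda(W)v+\mu(W)\nu\in T_x\mathcal H\qquad\text{for all }W\in\mathbb C^N.$$
The linear map $X$ is uniformly bounded. Choose a holomorphic germ $\xi:(\mathbb C^N,p)\to(\mathcal H,x)$ with differential $X$. Then $F_0(p')=\Sigma(p',\xi(p'))$ is an upper support of $h_0$ at $p$.

We have $dF_0=d_p\Sigma=O(|v|^\varepsilon)$. The second derivatives of $\Sigma$ are $O(|v|^{s-2})$. The function $p'\mapsto\Sigma(p,\xi(p'))$ has a local minimum at $p$, and its Laplacian there is $O(|v|^{s-2})$ because $\xi$ is holomorphic. So its full Hessian obeys the same bound. The Hessian of $F_0$ differs from it by terms that involve only first derivatives of $\xi$. By (4.3), the pair $F_0,h_0$ satisfies (4.1).

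**The normal component.** Fix a unit vector $W\in H_p$ and put $\ell=\Lambda_p(W)$. Restrict everything to the line $p+\zeta W$. Derivatives below are evaluated at $\zeta=0$. Let
$$v(\zeta)=\xi(p+\zeta W)-p-\zeta W,\qquad Z(\zeta)=\partial\rho_{p+\zeta W}(v(\zeta)),\qquad Y=Z/\chi.$$
Then $v'=\lambda v+\mu\nu$. Put $n=|v|+|v'|$.

The function $(x,X)\mapsto\Lambda_x(X)$ is smooth and nonnegative, so its differential at $(p,W)$ is $O(\sqrt\ell)$. From (3.1),
$$Z_{\bar\zeta}=\rho_{v\bar W}=\bar aZ+O(\sqrt\ell\,|v|).$$
Next apply (3.1) along the curve $p+\zeta W+tv(\zeta)$, and differentiate in the complex parameter $t$ at $0$. Since $\rho(p)=\partial\rho_p(W)=0$, we get
$$\mathsf TZ=\partial_t\Lambda_{p+tv}(W+tv')\big|_{t=0}=O(\sqrt\ell\,n).$$
Therefore
$$|Y_{\bar\zeta}|\le C\sqrt\ell\,|v|,\qquad|Y_{\zeta\bar\zeta}|\le C\sqrt\ell\,n.\tag{4.4}$$
Also $Y_\zeta=\rho_{Wv}+(\lambda-a)Z+\mu$. With $C$ independent of $K$ and $\tau$, this gives
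$$|\mu|\le|Y_\zeta|+C|v|+CK|Z|.\tag{4.5}$$

**The penalty term.** Let $Q=Q_{p+\zeta W}(v(\zeta))$, and write
$$Q\chi^{-2/s}=\tilde g|Y|^2+\tau\tilde G|v|^2,\qquad\tilde g=g\chi^{2-2/s},\quad\tilde G=G\chi^{-2/s}.$$
Since $g_{\zeta\bar\zeta}=-1$, we can fix $\varepsilon\le1/3$ so small that $\tilde g_{\zeta\bar\zeta}\le-3/4$ for all $p$ and $W$. Then
$$(\tilde g|Y|^2)_{\zeta\bar\zeta}\le-\tfrac12|Z|^2+C\big(|Y_\zeta|^2+|Y_{\bar\zeta}|^2+|Y_{\zeta\bar\zeta}|^2\big).$$
By definition, $\lambda=-(\log\tilde G)_\zeta$. Using (4.5),
$$\begin{aligned}(\tilde G|v|^2)_{\zeta\bar\zeta}&=G\big((\log\tilde G)_{\zeta\bar\zeta}|v|^2+|\mu\nu|^2\big)\\&\le G\big((C-K)|v|^2+C|Y_\zeta|^2+CK^2|Z|^2\big),\end{aligned}$$
where $C$ is independent of $K$ and $\tau$. Fix $K\ge C$, and then $\tau$ with $\tau CK^2\le1/2$.

Now $n\le C(|v|+|Y_\zeta|)$ by (4.5). So (4.4) gives
$$(Q\chi^{-2/s})_{\zeta\bar\zeta}\le C(|Y_\zeta|^2+\ell|v|^2).$$
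Put $q=Q^{s/2}$. By (3.3) and the concavity of $u\mapsto u^{s/2}$,
$$\mathsf Tq\le C\big(|v|^{s-2}|Y_\zeta|^2+\ell\big).\tag{4.6}$$

**The remaining term.** Let $R(\zeta)=\rho(\xi(p+\zeta W))$, so that $F_0=R+q$. We have $|R|+|R_\zeta|\le Cn$. Hence (3.1) gives
$$\mathsf TR=\Lambda_x(W+v')+O(n^2)\le C\big(\ell+|v|^2+|Y_\zeta|^2\big).\tag{4.7}$$
Taylor expansion gives $R=2\operatorname{Re}Z+O(|v|^2)$ and $R_\zeta=Z_\zeta+\overline{Z_{\bar\zeta}}+O(|v|n)$. Thus
$$R_\zeta-aR=Y_\zeta+\overline{Y_{\bar\zeta}}+O(|v|n).$$
Moreover,
$$|q_\zeta|+|v|n\le C|v|^\varepsilon n\le Ch_0+C|v|^\varepsilon|Y_\zeta|.$$
For small $t_+$ the last term can be absorbed, and we obtain
$$|Y_\zeta|\le C\big(|(F_0)_\zeta|+h_0+\sqrt\ell\,|v|\big).$$
Insert this into (4.6) and (4.7). By (4.3), $|v|^{s-2}\le Ch_0^{\varepsilon-1}$. Since $s^2\le2$, also $|v|^2\le Ch_0^{1+\varepsilon}$. Therefore
$$\mathsf TF_0\le C_1\big(\ell+h_0^{\varepsilon-1}|(F_0)_\zeta|^2+h_0^{1+\varepsilon}\big).$$

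Finally, put $h=h_0-C_2h_0^{1+\varepsilon}$ and $F=F_0-C_2F_0^{1+\varepsilon}$, with $C_2=C_1/\varepsilon$. For small $u$, the function $u-C_2u^{1+\varepsilon}$ has derivative in $[\frac12,1]$, and its second derivative is at most $-C_1u^{\varepsilon-1}$. This cancels the gradient term and proves (4.2). The bounds (4.1) persist. ∎

**Proof of $(3)\Rightarrow(4)$.** Exhaust the sets $\Omega_s$ by smooth strongly pseudoconvex open sets. This gives neighborhoods with $t_-\asymp t_+\asymp t$ for arbitrarily small $t$. Then $h\asymp t$, and $\mathcal TF\le Ct^{1+\varepsilon}$ on unit null vectors. Take $\phi$ with $\mathcal T\phi\ge1$, as in (3.2). For small $t$, the function $h-2Ct^{1+\varepsilon}\phi$ is positive and satisfies the hypothesis of Lemma 4. Lemma 3 now gives (4). ∎

## 5. Levi corank at most one

Assume (1), and assume $\dim\mathcal N_p\le1$ everywhere. We prove that $bD$ is good. By Lemma 3, this completes the proof of Theorem 2.

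Let $E_0=\{p:\mathcal N_p\ne0\}$. It suffices to show that $E_0$ is good. Near $E_0$ in $bD$, the smallest Levi eigenvalue is simple. Its eigenspaces form a smooth complex line bundle $V\subset H$, with $V=\mathcal N$ on $E_0$.

Suppose that $E_0$ is not good. Every good compact set has a good compact neighborhood in $bD$. So the intersection of a decreasing chain of compact sets that are not good is not good. By Zorn's lemma, there is a minimal compact set $E\subset E_0$ that is not good.

### 5.1. Formal complex curves through $E$

Let $\mathcal I$ be the ideal of smooth functions on $bD$ that vanish on $E$. The next lemma uses the idea behind the Levi core of Dall'Ara and Mongodi [DM].

**Lemma 6.** *If $L$ is a smooth section of $V$, viewed as a $(1,0)$ vector field, then $L$ and $\bar L$ preserve $\mathcal I$.*

*Proof.* It suffices to treat real $f\in\mathcal I$. Let $E'=\{p\in E:\partial f|_{V_p}=0\}$. If $E'\ne E$, then $E'$ is good, with a function $h$ that we may take positive near all of $bD$. On $E$,
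$$\mathcal T(h-Cf^2)(W)=\mathcal Th(W)-2C|\partial f(W)|^2.$$
For large $C$ this is negative on all unit null vectors. Then $E$ is good, a contradiction. ∎

By using cutoffs, the lemma also applies to local sections and functions.

For $p$ near $E_0$ and small $w\in V_p$, consider the real vector field on $bD$ whose value at $q$ is the vector in $V_q$ that projects orthogonally to $w\in V_p$. Let $\Phi(p,w)$ be its time-one flow from $p$. The map $\Phi$ is smooth, $\Phi(p,w)=p+w+O(|w|^2)$, and $\Phi(p,w)-p$ projects to $w$.

Fix $p\in E$ and a unit vector $W\in V_p$. Let $L$ be the local section of $V$ with $\langle L,W\rangle=1$. Define
$$\gamma(\zeta)=\Phi(p,\zeta W),\qquad\Gamma(\zeta,\omega)=\Phi\big(\gamma(\zeta),w(\zeta,\omega)\big),$$
where $w(\zeta,\omega)$ is the orthogonal projection of $\gamma(\zeta+\omega)-\gamma(\zeta)$ to $V_{\gamma(\zeta)}$. Note that $\Gamma(0,\omega)=\gamma(\omega)$.

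**Lemma 7.** *The functions*
$$\gamma_{\bar\zeta},\qquad\gamma_\zeta-L\circ\gamma,\qquad\Lambda(L)\circ\gamma,\qquad\Gamma(\zeta,\omega)-\gamma(\zeta+\omega)$$
*vanish to infinite order at the origin, with bounds uniform in $(p,W)$.*

*Proof.* We first show that $[\bar L,L]=0$ on $E$. Write $\bar X(L)$ for the vector obtained by applying $\bar X$ to the coefficients of $L$.

Let $X$ be a section of $H$. The vector $\bar X(L)$ is tangent to $S$, because $TS$ is a holomorphic subbundle. On $E$ we have $\partial\rho(\bar X(L))=-\rho_{L\bar X}=0$, so $\bar X(L)\in H$. In particular, $Y=\bar L(L)$ lies in $H$ on $E$.

On $E$ we have $\bar L(\rho_{L\bar X})=0$ by Lemma 6. We also have $\bar X(\rho_{L\bar L})=0$, since $\rho_{L\bar L}\ge0$ on $bD$ and vanishes on $E$. Subtracting these identities cancels the third derivatives of $\rho$ and gives
$$\rho_{Y\bar X}=\rho_{\bar X(L)\,\bar L}+\rho_{L\,\overline{[X,L]}}=0.$$
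The last equality holds because $L$ is null and both $\bar X(L)$ and $[X,L]$ lie in $H$. Thus $Y\in V$. But $\langle Y,W\rangle=0$, so $Y=0$. Hence $[\bar L,L]=0$ on $E$.

So $L$ and $\bar L$ induce commuting derivations modulo $\mathcal I$. For any smooth $f$, the Taylor series of $f\circ\gamma$ is therefore
$$\sum_k\frac{(\zeta L+\bar\zeta\bar L)^kf(p)}{k!}=\sum_{i,j}\frac{\zeta^i\bar\zeta^j}{i!\,j!}\,L^i\bar L^jf(p).$$
Apply this to the coordinates, to the coefficients of $L$, and to $\Lambda(L)\in\mathcal I$. This proves the first three assertions.

Consequently, along the surface parametrized by $\gamma$, the bundle $V$ agrees with the tangent bundle to infinite order at $p$. Compare the field defining $\Gamma(\zeta,\omega)$ with the field tangent to this surface that has the same projection to $V_{\gamma(\zeta)}$. The latter flows from $\gamma(\zeta)$ to $\gamma(\zeta+\omega)$ in time one. Along that trajectory, the two fields differ by $O((|\zeta|+|\omega|)^J)$ for every $J$. Gronwall's inequality gives the last assertion.

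All these maps depend smoothly on $(p,W)$, which ranges over a compact set. So Taylor's theorem gives uniform bounds, also for derivatives. ∎

### 5.2. Removing the error

Let $\varepsilon$ be as in Proposition 5. Fix an even integer $m$ with $m'=m/(m-1)\le1+\varepsilon$, and an integer $J>m+2(m-1)/\varepsilon$. Let
$$\phi=e^{K|z|^2},\qquad\kappa=e^\phi\ge1,$$
with a new constant $K$ to be chosen. By (1), Proposition 5 provides functions $h$ with $\max h$ as small as we wish. **The constants below are independent of $K$, provided $\max h$ is small enough in terms of $K$.**

For $p\in E$ and a small fixed $r_1$, define
$$k(p)=\min_{w\in V_p,\ |w|\le r_1}\Big(h(\Phi(p,w))+\kappa(p)^{1-m}|\Phi(p,w)-p|^m\Big).$$
This function is continuous, and $0<k\le h$. We show that $k-\kappa k^{m'}$ satisfies the hypothesis of Lemma 4.

Fix $p$ and $W$ as above, and let $\omega W$ be a minimizer. Then $|\omega|\to0$ uniformly as $\max h\to0$. Put
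$$q=\gamma(\omega),\qquad\vartheta=\kappa^{1-m}|\omega|^{m-1},$$
and let $F$ be the upper support of $h$ at $q$ given by Proposition 5.

The function $F\circ\gamma+\kappa(p)^{1-m}|\gamma-p|^m$ has a local minimum at $\omega$. Hence
$$|d(F\circ\gamma)(\omega)|\asymp\vartheta.\tag{5.1}$$
By (4.1), $\vartheta\le Ch(q)^{\varepsilon/2}$. The choice of $J$ now gives, for small $\max h$,
$$|\omega|^J/h(q)\le\vartheta|\omega|.\tag{5.2}$$

Write $\phi_\zeta=\partial\phi_p(W)$ and $\phi_{\zeta\bar\zeta}=\phi_{W\bar W}(p)$. Put $\lambda=\frac{2(m-1)}m\phi_\zeta$, and define
$$q(\zeta)=\Gamma(\zeta,\omega e^{\lambda\zeta}),\qquad U(\zeta)=F(q(\zeta)),$$
$$P(\zeta)=\kappa(\gamma(\zeta))^{1-m}|q(\zeta)-\gamma(\zeta)|^m,\qquad G=U+P.$$
We may assume $|\lambda\omega|\le1/2$. At $\zeta=0$ we have $G=k$ and $P\asymp\vartheta|\omega|$.

Extend the section $w(\zeta,\omega e^{\lambda\zeta})$ along $\gamma$ to a smooth section of $V$ near $p$. Substitute it into the expression defining $k$, with $F$ in place of $h$. This gives an upper support $\widehat G$ of $k$ at $p$, with $\widehat G\circ\gamma=G$. By Lemma 7, we may compute $\mathcal T$ in the direction $W$ by applying $\mathsf T$ along $\gamma$.

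**Estimate of $U$.** Let $X=(1+\lambda\omega)L(q)\in H_q$. By Lemma 7, each of
$$q_\zeta-X,\qquad q_{\bar\zeta},\qquad q_{\zeta\bar\zeta},\qquad\Lambda_q(X)$$
is $O(|\omega|^J)$ at $\zeta=0$. By (5.1) and (5.2), $|U_\zeta|+|\partial F(X)|\le C\vartheta$. The coefficients of $\mathcal T$ at $(q,X)$ and at $(p,W)$ differ by $O((1+|\phi_\zeta|)|\omega|)$. So (4.1), (4.2) and (5.2) give
$$\mathsf TU\le Ck^{1+\varepsilon}+C(1+|\phi_\zeta|)\big(P+k|\omega|\big).\tag{5.3}$$

**Estimate of $P$.** If $\omega=0$, then $P$ vanishes identically. Otherwise write
$$q(\zeta)-\gamma(\zeta)=\omega e^{\lambda\zeta}\,n(\zeta).$$
Then $|n(0)|\asymp1$, and $n_\zeta$, $n_{\bar\zeta}$, $n_{\zeta\bar\zeta}$ are bounded at $0$. Indeed, let $\gamma_0$ be a Taylor polynomial of $\gamma$ of high degree. It is holomorphic by Lemma 7. Up to errors $O(|\omega|)$ in these derivatives, $n$ is the polynomial $(\gamma_0(\zeta+u)-\gamma_0(\zeta))/u$ evaluated at $u=\omega e^{\lambda\zeta}$.

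Now
$$\log P=(1-m)\,\phi\circ\gamma+m\operatorname{Re}(\lambda\zeta)+m\log|n|+\text{const}.$$
The choice of $\lambda$ gives $(\log P)_\zeta=O(1)$, while $(\log P)_{\zeta\bar\zeta}\le C-\phi_{\zeta\bar\zeta}$. Thus, in either case,
$$|P_\zeta|\le CP,\qquad\mathsf TP\le(C-\phi_{\zeta\bar\zeta})P.\tag{5.4}$$

**Conclusion.** Put $\Xi=\kappa k^{m'}>0$. Since $k\le1$, we have $k^{1+\varepsilon}\le\Xi$. Young's inequality gives
$$k|\omega|\le\kappa k^{m'}+\kappa^{1-m}|\omega|^m\le\Xi+CP.$$
Hence, by (5.3) and (5.4),
$$\mathsf TG\le-\phi_{\zeta\bar\zeta}P+C(1+|\phi_\zeta|)(P+\Xi).\tag{5.5}$$
Also $|G_\zeta|\le C\vartheta$ and $\kappa\vartheta^{m'}=\vartheta|\omega|$. Young's inequality therefore gives
$$\kappa k^{m'-1}|G_\zeta|\le\Xi+CP.$$
Expand $\mathsf T(\kappa G^{m'})$, drop the nonnegative terms containing $|\phi_\zeta|^2$ and $|G_\zeta|^2$, and use the last inequality for the cross term. We obtain
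$$\mathsf T(\kappa G^{m'})\ge m'\kappa k^{m'-1}\,\mathsf TG+\phi_{\zeta\bar\zeta}\Xi-C(1+|\phi_\zeta|)(P+\Xi).\tag{5.6}$$
For small $\max h$ we have $m'\kappa k^{m'-1}\le1/2$. Then (5.5) and (5.6) give
$$\mathsf T(G-\kappa G^{m'})\le\Big(-\tfrac12\phi_{\zeta\bar\zeta}+C(1+|\phi_\zeta|)\Big)(P+\Xi).$$
By (3.2), we can fix $K$ so that the first factor is negative for all $p$ and $W$. We then choose $h$ sufficiently small.

The function $u\mapsto u-\kappa u^{m'}$ is positive and increasing in the relevant range. So $\widehat G-\kappa\widehat G^{m'}$ is an upper support of the positive continuous function $k-\kappa k^{m'}$ at $p$, and $\mathcal T$ applied to it is negative on $\mathcal N_p\setminus\{0\}$. By Lemma 4, $E$ is good. This contradiction proves Theorem 2. ∎
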